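\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The spectral gap in class averaging]{The spectral gap of the localized parallel transport operator for every cap and every frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of class averaging in cryo-electron microscopy is governed by the spectral gap of the localized parallel transport operator. This operator depends on a cap size $h\in(0,2]$ and a frequency $k\geq1$, and its eigenvalues are polynomials $\lambda_n^{(k)}(h)$, $n\geq k$. The gap was determined by Hadani and Singer for $k=1$, $h\leq1/2$, and by Fan, Gao and Zhao for $h\leq1/(k+1)$. We determine it for all $k$ and $h$: the second largest eigenvalue is always one of $\lambda_{k+1}^{(k)},\dots,\lambda_{k+8}^{(k)}$, and for large $k$ each of these eight occurs. For $k=1$ we show that, as $h$ grows, the second eigenvalue is successively $\lambda_2,\lambda_5,\lambda_4,\lambda_3$, and we find the cap with the largest gap.
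\end{abstract}

\maketitle

\section{Introduction}

Cryo-electron microscopy (cryo-EM) seeks the spatial structure of a molecule from many planar projections whose directions are unknown. A single projection is very noisy. Before reconstruction begins, images taken from nearly the same direction are therefore identified, aligned and averaged. This step is called \textit{class averaging}.

\subsection{Mathematical model}

Each image is attached to an unknown orthonormal frame, whose third vector is the viewing direction. When two viewing directions are close, the planar rotation that best aligns the two images approximates parallel transport on the sphere. The algorithm of Singer, Zhao, Shkolnisky and Hadani \cite{SZSH} stores these rotations, as unit complex numbers, in a Hermitian matrix, and recovers the angles between viewing directions from its three leading eigenvectors. The multi-frequency algorithm of Fan, Gao and Zhao \cite{FGZ} raises the entries to the power $k$ and uses $2k+1$ eigenvectors.

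For uniformly distributed frames, the continuous model of this matrix is the \textit{localized parallel transport operator} $T_h^{(k)}$. Here $h=1-\cos a\in(0,2]$, where $a$ is the opening angle of the cap within which images are compared. The stability of the leading eigenspace is measured by the gap $G^{(k)}(h)$ between the two largest distinct eigenvalues.

\subsection{The spectral gap problem}

The eigenvalues of $T_h^{(k)}$ are explicit polynomials $\lambda_n^{(k)}(h)$, $n\geq k$. They were computed by Hadani and Singer \cite{HS} for $k=1$ and in \cite{FGZ} for all $k$. These papers identify $\lambda_k^{(k)}$ as the largest eigenvalue, and they obtain
\begin{equation}
G^{(k)}(h)=\lambda_k^{(k)}(h)-\lambda_{k+1}^{(k)}(h)\qquad\text{for }0<h\leq\frac1{k+1}.\label{old_eq}
\end{equation}
To our knowledge, the gap has not been determined outside this range, which shrinks to a point as $k$ grows. For a fixed cap, (\ref{old_eq}) covers only finitely many frequencies. The obstacle is that the infinitely many polynomials $\lambda_n^{(k)}$ oscillate and cross one another, and the formula in (\ref{old_eq}) eventually becomes false.

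\subsection{Main results}

We solve the problem on the whole range of both parameters.

\begin{itemize}
\item For every $k\geq1$ and every $h\in(0,2]$,
\begin{equation*}
G^{(k)}(h)=\lambda_k^{(k)}(h)-\max_{1\leq m\leq8}\lambda_{k+m}^{(k)}(h)>0.
\end{equation*}

\item The list is optimal: for large $k$, none of the eight terms can be omitted.

\item For the operator of \cite{HS}, that is, for $k=1$, the gap consists of four polynomial pieces. We locate the three transition points and show that the gap is largest at the last of them.
\end{itemize}

The proof compares an upper bound for the eigenvalues of high degree with a lower bound for the second eigenvalue. The upper bound uses the classical method of Sonin functions \cite[\S7.31]{Sz}, which Krasikov \cite{Kr} applied to envelopes of Jacobi polynomials; see \cite{HaS,BL} for other uniform bounds. Those results estimate the polynomials themselves, whereas we need to estimate their integrals, with a nearly sharp constant. The lower bound compares corresponding arches of Jacobi polynomials of consecutive degrees. It is modeled on the theorems of Szeg\H{o} and Sz\'asz on relative extrema, recently extended by Castillo \cite{Ca}, but concerns different points and carries a weight. As $k\to\infty$, the rescaled eigenvalues become, up to sign, the integrals of Laguerre functions studied by Bracken, Doebner and Wood \cite{BDW} in connection with the Wigner function.

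\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{prelim_sec} defines the operator and states Theorems \ref{gap_thm}, \ref{sharp_thm} and \ref{one_thm}.

\item Section \ref{spectral_sec} formulates the estimates for the eigenvalues and deduces Theorem \ref{gap_thm} from them.

\item Appendix \ref{proofs_sec} proves these estimates, and then Theorems \ref{sharp_thm} and \ref{one_thm}.
\end{itemize}

\section{Preliminaries and main results\label{prelim_sec}}

\subsection{Setup}

Let $X$ be the manifold of oriented orthonormal frames $x=(e_1,e_2,e_3)$ in $\mathbb{R}^3$, with normalized Haar measure, and put $\pi(x)=e_3$. The group $SO(2)$, identified with the unit circle, acts on the right by rotating $e_1,e_2$. For $\pi(x)\neq-\pi(y)$, let $T(x,y)\in SO(2)$ be the rotation that carries $x$ to the parallel transport of $y$ along the shortest geodesic from $\pi(y)$ to $\pi(x)$. For an integer $k\geq1$ and $h\in(0,2]$, define an operator on $\mathcal{H}=L^2(X)$ by
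\begin{equation*}
T_h^{(k)}f(x)=\int_{(\pi(x),\pi(y))>1-h}T(x,y)^kf(y)\,dy.
\end{equation*}

\subsection{The eigenvalues}

We use the following result of \cite{HS} (for $k=1$) and \cite{FGZ}. The functions of weight $-k$ under $SO(2)$ form a subspace $\bigoplus_{n\geq k}\mathcal{H}_{n,-k}$, where $\mathcal{H}_{n,-k}$ is an irreducible representation of $SO(3)$ of dimension $2n+1$. The operator $T_h^{(k)}$ vanishes on the orthogonal complement of this subspace, and acts on $\mathcal{H}_{n,-k}$ by the scalar
\begin{equation}
\lambda_n^{(k)}(h)=\frac1{2^{k+1}}\int_{1-h}^1(1+z)^kP_{n-k}^{(0,2k)}(z)\,dz,\label{eigen_eq}
\end{equation}
where $P_m^{(\alpha,\beta)}$ is the Jacobi polynomial. Our proofs use nothing else from these two papers.

\subsection{Spectral gap}

\begin{theorem}
\label{gap_thm}Let $k\geq1$ and $h\in(0,2]$.

\begin{enumerate}
\item We have $\lambda_n^{(k)}(h)<\lambda_k^{(k)}(h)$ for all $n>k$. Thus the maximal eigenspace of $T_h^{(k)}$ is exactly $\mathcal{H}_{k,-k}$.

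\item The number $\max_{1\leq m\leq8}\lambda_{k+m}^{(k)}(h)$ is positive and strictly exceeds $\lambda_n^{(k)}(h)$ for all $n\geq k+9$. Consequently,
\begin{equation*}
G^{(k)}(h)=\frac{1-(1-h/2)^{k+1}}{k+1}-\max_{1\leq m\leq8}\lambda_{k+m}^{(k)}(h).
\end{equation*}
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{spectral_sec}, and it recovers (\ref{old_eq}) along the way. Part (1) is the strict form of the statement in \cite{HS,FGZ}. Part (2) is the main result of this paper. The next theorem shows that its list cannot be shortened.

\begin{theorem}
\label{sharp_thm}For every sufficiently large $k$ and every $m\in\{1,\dots,8\}$, there is an interval of values of $h$ on which $\lambda_{k+m}^{(k)}(h)>\lambda_n^{(k)}(h)$ for all $n>k$ with $n\neq k+m$.
\end{theorem}

This is proved in Appendix \ref{proofs_sec}.

\subsection{Frequency one}

For $k=1$ we drop the superscript. The first five eigenvalues are
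\begin{align*}
\lambda_1&=\tfrac12h-\tfrac18h^2,\\
\lambda_2&=\tfrac12h-\tfrac58h^2+\tfrac16h^3,\\
\lambda_3&=\tfrac12h-\tfrac{11}8h^2+\tfrac{25}{24}h^3-\tfrac{15}{64}h^4,\\
\lambda_4&=\tfrac12h-\tfrac{19}8h^2+\tfrac{27}8h^3-\tfrac{119}{64}h^4+\tfrac7{20}h^5,\\
\lambda_5&=\tfrac12h-\tfrac{29}8h^2+\tfrac{49}6h^3-\tfrac{63}8h^4+\tfrac{273}{80}h^5-\tfrac{35}{64}h^6.
\end{align*}

\begin{theorem}
\label{one_thm}The equations $\lambda_2=\lambda_5$, $\lambda_5=\lambda_4$ and $\lambda_4=\lambda_3$ have unique solutions $h_1\in(1.034,1.036)$, $h_2\in(1.176,1.178)$ and $h_3\in(1.638,1.640)$, respectively, and
\begin{equation*}
G(h)=
\begin{cases}
\lambda_1(h)-\lambda_2(h), & 0<h\leq h_1,\\
\lambda_1(h)-\lambda_5(h), & h_1\leq h\leq h_2,\\
\lambda_1(h)-\lambda_4(h), & h_2\leq h\leq h_3,\\
\lambda_1(h)-\lambda_3(h), & h_3\leq h\leq2.
\end{cases}
\end{equation*}
The function $G$ attains its maximum only at $h_3$.
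\end{theorem}

The proof is also in Appendix \ref{proofs_sec}. In particular, the formula $G(h)=\frac12h^2-\frac16h^3$, obtained in \cite[Theorem 4]{HS} for $h\leq1/2$, holds precisely for $h\leq h_1$. For $k\geq2$ we do not list the transition points. By Theorem \ref{gap_thm}, finding them amounts to comparing eight explicit polynomials.

\section{Spectral analysis of the localized parallel transport operator\label{spectral_sec}}

\subsection{Set-up}

Fix $k\geq1$ and put $K=k+1$, $s=h/2$, $u=1-s$. A prime denotes $d/ds$. For $m\geq0$ we always write $n=k+m$. Let
\begin{align*}
p_m&={}_2F_1(-m,m+2k+1;1;s),\\
w_m&={}_2F_1(-m,m+2k+2;2;s),\\
R_m&={}_2F_1(-m,m+2k+3;3;s).
\end{align*}
These are the polynomials $P_m^{(\alpha,2k)}(1-2s)$ for $\alpha=0,1,2$, normalized to equal $1$ at $s=0$. Each family is orthogonal on $[0,1]$ for the weight $s^\alpha u^{2k}$. Hence its zeros are simple, lie in $(0,1)$, and interlace for consecutive degrees. By (\ref{eigen_eq}),
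\begin{equation*}
\lambda_{k+m}^{(k)}(h)=\Lambda_m(s):=\int_0^sd_m,\qquad\text{where }d_m=u^kp_m.
\end{equation*}
Our task is to compute $\Gamma(s)=\sup_{m\geq1}\Lambda_m(s)$. We attach to the index $m$ the quantities
\begin{equation*}
L=n(n+1),\qquad\nu=L-k^2,\qquad\Delta=\nu-Ls=Lu-k^2,\qquad q=\Delta/u.
\end{equation*}
The differential equation, the orthogonality relations and the three-term recurrence of Jacobi polynomials \cite[Chapter IV]{Sz} take the form
\begin{gather}
(su\,d_m')'+q\,d_m=0,\qquad\int_0^1d_md_j=\frac{\delta_{mj}}{2n+1},\label{ode_eq}\\
(2n+1)(\nu-2Ls)\,d_m=(n\nu+L)\,d_{m+1}+\bigl((n+1)\nu-L\bigr)d_{m-1}.\label{rec_eq}
\end{gather}
Comparison of coefficients gives
\begin{equation}
p_m-p_{m+1}=2(n+1)\,s\,w_m,\qquad w_m-w_{m+1}=(n+\tfrac32)\,s\,R_m.\label{diff_eq}
\end{equation}
Bessel's inequality for the indicator function of $[0,s]$ reads
\begin{equation}
\sum_{m\geq0}(2n+1)\Lambda_m(s)^2\leq s.\label{bessel_eq}
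\end{equation}
In particular, the supremum $\Gamma(s)$ is attained whenever it is positive.

\subsection{Averages of consecutive eigenvalues}

We claim that
\begin{equation}
W_m:=\frac{n\Lambda_m+(n+2)\Lambda_{m+1}}{2n+2}=s\,u^Kw_m.\label{avg_eq}
\end{equation}
Indeed, $(su^Kw_m)'$ is $u^k$ times a polynomial of degree $m+1$. For a polynomial $f$ of degree less than $m$,
\begin{equation*}
\int_0^1(su^Kw_m)'u^kf=-\int_0^1su^{2k}w_m\,(uf'-kf)=0.
\end{equation*}
Hence $(su^Kw_m)'=\alpha d_m+\beta d_{m+1}$, and setting $s=0$ gives $\alpha+\beta=1$. By (\ref{diff_eq}) we have $su^Kw_m=u(d_m-d_{m+1})/(2n+2)$. The leading coefficients now give $\beta=(n+2)/(2n+2)$, which proves (\ref{avg_eq}).

Starting from $\Lambda_0=(1-u^K)/K$, we obtain $\Lambda_m(1)=(-1)^mk/L$ and
\begin{equation}
\Lambda_1=\frac{u^K(k+2K^2s)-k}{K(K+1)},\qquad
1-\frac{\Lambda_2}{\Lambda_2(1)}=u^K\Bigl[1+\frac{2k+3}k\,s\bigl((k+2)^2s-2\bigr)\Bigr].\label{low_eq}
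\end{equation}

\subsection{Upper bounds}

On the interval where $\Delta>0$, put
\begin{equation*}
\omega=\sqrt{s\Delta},\qquad\epsilon=\frac{k^4s}{\Delta^3}=\frac{(ks)^4}{\omega^6}.
\end{equation*}
The function $\omega$ increases up to $s_*=\nu/(2L)$, where it equals $\omega_*=\nu/(2\sqrt L)$, and decreases afterwards. Since $L\geq kK$, we have $s_*\geq1/(2K)$. The function $\epsilon$ increases from $0$ to $\infty$, and we define $s^\dagger$ by $\epsilon(s^\dagger)=1/6$. For fixed $s$, as $m$ increases,
\begin{equation}
\omega\text{ and }s_*\text{ increase, while }\epsilon\text{ and }\sqrt{\omega_*}/\omega^2\text{ decrease.}\label{mono_eq}
\end{equation}
The last assertion holds because $\nu/\Delta=(u-k^2s/\nu)^{-1}$ decreases. Finally, define the decreasing function
\begin{equation*}
B(t)=t^{-3/4}\Bigl(\frac{4\sqrt t+1}{4\sqrt t-1}\Bigr)^{1/2},\qquad t>\tfrac1{16}.
\end{equation*}

\begin{proposition}
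\label{env_prop}Let $m\geq3$ and $\Delta(s)>0$. Put $c=0.604$, or $c=0.597$ if $m\geq9$. Then
\begin{align}
\max_{[0,s]}|\Lambda_m|&\leq c\sqrt{1+\epsilon}\;su\,\frac{\sqrt{\omega_*}}{\omega^2}=\frac{c\sqrt{(1+\epsilon)\omega_*}}q,\label{flat_eq}\\
\max_{[0,s]}|\Lambda_m|&\leq c\sqrt{1+\epsilon}\;su\,B(\omega^2)\qquad\text{if }s\leq s_*\text{ and }\omega>\tfrac14,\label{env_eq}
\end{align}
where the right hand sides are evaluated at $s$.
\end{proposition}

These bounds degenerate where $\Delta$ vanishes. The next proposition covers that region.

\begin{proposition}
\label{turn_prop}Let $m\geq3$.

\begin{enumerate}
\item On $[0,s^\dagger]$ we have $|\Lambda_m|\leq\max\{0.6\,k/L,\ 2.31\,L^{-3/4}\}$.

\item Let $j<m$ be even and let $t\in[s^\dagger,1]$. If $\Lambda_m(t)<\Lambda_j(t)$, then $\Lambda_m<\Lambda_j$ on $[t,1]$.
\end{enumerate}
\end{proposition}

\subsection{A lower bound, and the position of a maximizing index}

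For $m\geq2$, let $\eta_m$ be the second smallest zero of $R_m$. Put
\begin{equation*}
y_m=u^kw_m,\qquad\xi=\eta_2,\qquad\rho=y_2(\xi).
\end{equation*}
By (\ref{avg_eq}), we have $\Gamma\geq su\,y_m$ for every $m\geq1$. A suitable choice of $m$ gives the following.

\begin{proposition}
\label{lower_prop}For $0<s\leq\xi$ we have $\Gamma(s)\geq\rho\,su$.
\end{proposition}

For $k\geq2$ we use two more reference points:
\begin{equation*}
s_1=\frac{1.07}K,\qquad s_2=\frac5{k+4}\ \text{ if }k\geq3,\qquad s_2=\frac45\ \text{ if }k=2.
\end{equation*}

\begin{proposition}
\label{index_prop}Let $m\geq3$ and $0<s<1$, and suppose that $\Lambda_m(s)\geq\max\{\Lambda_{m-1}(s),\Lambda_{m-2}(s)\}$. Then:

\begin{enumerate}
\item $R_{m-2}(s)\leq0$.

\item $\nu s\geq6.59$.

\item If $k\geq2$, $m\geq9$ and $s\geq s_1$, then $s\geq33.75/(\nu-2n+12.1)$.
\end{enumerate}
\end{proposition}

The remaining input is a list of elementary inequalities.

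\begin{lemma}
\label{num_lemma}Let $k\geq2$, and take $\Delta,\omega,\epsilon,s_*,\omega_*$ for the index $m=9$.

\begin{enumerate}
\item $s_1<\xi<s_2$, $s_1\leq s_*$, $\Delta(s_2)>0$ and $\epsilon(s_2)\leq0.01$.

\item At $s_1$ we have $\omega^2\geq19.18$ and $\Lambda_1>0.07\,su$.

\item $\rho>0.056$ for $k\leq3$, $\rho>0.053$ for $k\leq7$, and $\rho\geq e^{-3}>0.0497$ for all $k$.

\item $\omega^2y_2>0.6\sqrt{\omega_*}$ on $[\xi,s_2]$.

\item $\Lambda_2>0.6\,\Lambda_2(1)$ on $[s_2,1]$.
\end{enumerate}
\end{lemma}

The four propositions and the lemma are proved in Appendix \ref{proofs_sec}.

\subsection{Proof of Theorem \protect\ref{gap_thm}}

\subsubsection{Small caps\label{small_sub}}

We first show that $\Lambda_m<\Lambda_1$ for all $m\geq2$ when $0<s\leq1/(2K)$. Here $u\geq3/4$ and $ks\leq1/2$. Since $p_1=1-2Ks$, we have $\Lambda_1\geq u^ks(1-Ks)\geq s/4$, so $\Gamma(s)$ is attained at some index $m$. This index is not $2$, because $w_1=1-(k+\frac32)s$ is positive on the interval and hence $p_2<p_1$ there.

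Suppose that $m\geq3$. By Proposition \ref{index_prop}(2), $\omega^2=\nu su-(ks)^2\geq4.69$, and so $\epsilon<0.001$. Then (\ref{env_eq}) gives $\Lambda_m\leq0.605\,B(4.69)\,s<0.22\,s$, a contradiction.

\subsubsection{The largest eigenvalue}

Since $p_1<p_0$, we have $\Lambda_1<\Lambda_0$. The difference $p_0-p_2=(2k+3)s\bigl(2-(k+2)s\bigr)$ changes sign once, from positive to negative, and $\Lambda_2(1)<\Lambda_0(1)$. Hence $\Lambda_2<\Lambda_0$ on $(0,1]$.

Let $m\geq3$ and $x=Ks$. The range $x\leq1/2$ is covered by \S\ref{small_sub}. For $1/2\leq x\leq1$ we have $\Lambda_0>s(1-x/2)$, so that
\begin{equation*}
4K\Lambda_0^2>s\,x(2-x)^2\geq s.
\end{equation*}
Thus $\Lambda_m\geq\Lambda_0$ would contradict (\ref{bessel_eq}).

For $x\geq1$ we have $\Lambda_0\geq(1-e^{-1})/K>0.6/K$. Moreover $L^{3/4}\geq(K+2.4)^{3/2}>4K$, so Proposition \ref{turn_prop}(1) gives $\Lambda_m<0.6/K$ on $[0,s^\dagger]$. Therefore $\Lambda_m<\Lambda_0$ on $(0,t]$, where $t=\max\{1/K,s^\dagger\}$. Proposition \ref{turn_prop}(2) extends this to $(0,1]$, which proves part (1).

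\subsubsection{The second eigenvalue}

For $k=1$, part (2) is established in the proof of Theorem \ref{one_thm}, which does not rely on the present paragraph. Let $k\geq2$. By Proposition \ref{lower_prop} and Lemma \ref{num_lemma}(3)--(5), $\Gamma$ is positive on $(0,1]$, so the supremum is attained. Suppose that $\Gamma(s)=\Lambda_m(s)$ with $m\geq9$. By \S\ref{small_sub}, $s>1/(2K)$.

A subscript $9$ will mark quantities taken for the index $9$. By Lemma \ref{num_lemma}(1) and (\ref{mono_eq}), the factor $c\sqrt{1+\epsilon}$ in Proposition \ref{env_prop} is less than $0.6$ on $[0,s_2]$. Put $\bar s=\min\{\xi,s_{*,9}\}$. We show that $\Lambda_m(s)<\Gamma(s)$ in each of four cases, which is a contradiction.

\medskip

\textbf{Case 1: $1/(2K)<s\leq s_1$.} The function $\Lambda_1$ decreases on this interval. Apply (\ref{env_eq}) at $s_1$. Since $0.6\,B(19.18)<0.0694$, Lemma \ref{num_lemma}(2) gives $\Lambda_m(s)<\Lambda_1(s_1)\leq\Lambda_1(s)$.

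\medskip

\textbf{Case 2: $s_1\leq s\leq\bar s$.} Put $\kappa=\sqrt L/\nu$. This number decreases with $m$, and $\kappa_9=\sqrt{(k+9)(k+10)}/(19k+90)$ decreases with $k$. Hence, in each row of the table below, $\kappa\leq\kappa_0$. Also $b\leq(2n-12.1)/(n+\frac12)$ in each row, because $n\geq k+9$.
\begin{equation*}
\begin{array}{c|cccc}
 & b & \kappa_0 & \Omega & 0.6\,B(\Omega)\\ \hline
k\geq2 & 0.86 & 0.0900 & 25.6 & <0.0554\\
k\geq4 & 1 & 0.0813 & 27.6 & <0.0523\\
k\geq8 & 1.25 & 0.0723 & 29.7 & <0.0494
\end{array}
\end{equation*}
Proposition \ref{index_prop}(3) gives
\begin{equation*}
\nu s\geq33.75\Bigl(1+\frac{2n-12.1}\nu\Bigr)\geq A:=33.75\,(1+b\kappa).
\end{equation*}
Since $s\leq s_*$, it follows that $\omega^2(s)\geq\omega^2(A/\nu)=A-(A\kappa)^2$. The last expression is a concave function of $\kappa\in[0,\kappa_0]$, and it exceeds $\Omega$ at both endpoints. By (\ref{env_eq}), Lemma \ref{num_lemma}(3) and Proposition \ref{lower_prop}, the last row that applies to $k$ yields
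\begin{equation*}
\Lambda_m(s)\leq0.6\,B(\Omega)\,su<\rho\,su\leq\Gamma(s).
\end{equation*}

\textbf{Case 3: $\bar s\leq s\leq s_2$.} By (\ref{flat_eq}) and (\ref{mono_eq}), we have $\omega_9^2\Lambda_m\leq0.6\sqrt{\omega_{*,9}}\;su$. If $s\geq\xi$, then $\omega_9^2\Gamma\geq\omega_9^2y_2\,su$, which is larger by Lemma \ref{num_lemma}(4). Otherwise $s_{*,9}\leq s<\xi$. Then $\omega_9^2(s)\Gamma(s)\geq\omega_9^2(\xi)\rho\,su$, which is larger by the same inequality taken at $\xi$.

\medskip

\textbf{Case 4: $s_2\leq s\leq1$.} For $k\geq2$ we have
\begin{equation*}
L^{3/4}\geq(k+9.48)^{3/2}>3.85\,(k+8),\qquad\Lambda_2(1)=\frac k{(k+2)(k+3)}\geq\frac1{k+8}.
\end{equation*}
Since $s_2<s^\dagger$, Proposition \ref{turn_prop}(1) and Lemma \ref{num_lemma}(5) give $\Lambda_m\leq0.6\,\Lambda_2(1)<\Lambda_2$ on $[s_2,s^\dagger]$. By Proposition \ref{turn_prop}(2), $\Lambda_m<\Lambda_2$ on all of $[s_2,1]$. \qed

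\appendix

\section{Proofs\label{proofs_sec}}

All tabulated decimals are values of explicit formulas at explicit points, rounded to the last digit shown.

\subsection{Proof of Proposition \protect\ref{env_prop}}

Write $d=d_m$ and $V=-su\,d'$, so that $V'=qd$. The polynomial $E=V^2+s\Delta\,d^2$ satisfies
\begin{equation*}
E'=(\nu-2Ls)\,d^2,\qquad E(0)=E(1)=0.
\end{equation*}

\textbf{Step 1 (The maximum of $E$).} The function $E$ increases up to $s_*$ and decreases afterwards, and $E(s_*)=\frac12\int_0^1|\nu-2Ls|\,d^2$. The Cauchy--Schwarz inequality, with (\ref{ode_eq}) and (\ref{rec_eq}), gives
\begin{align*}
E(s_*)^2&\leq\frac1{4(2n+1)^3}\Bigl[\frac{(n\nu+L)^2}{2n+3}+\frac{((n+1)\nu-L)^2}{2n-1}\Bigr]\\
&=\frac{(2L+3)\nu^2-6L\nu+2L^2}{4(4L+1)(4L-3)}.
\end{align*}
We have $L\geq\nu\geq(m+1)(n+\frac12)\geq(m+1)\sqrt L$. So the last numerator is at most $(2L-3)\nu^2+2L^2\leq(2L-\frac32)(\nu^2+L)$, and
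\begin{equation}
E(s_*)^2\leq\frac{\nu^2+L}{32L}\leq\frac{\omega_*^2}8\Bigl(1+\frac1{(m+1)^2}\Bigr)\leq c^4\omega_*^2.\label{Emax_eq}
\end{equation}

\textbf{Step 2 (A Sonin function).} On the interval where $\Delta>0$, define
\begin{equation*}
\sigma=\frac{\nu-2Ls}{2q}=\frac12-s-\frac{k^2s}{2\Delta},\qquad g=\frac\sigma\omega,\qquad I=\frac E\omega-g\,Vd.
\end{equation*}
Since $\sigma'<0$ and $\sigma\omega'\geq0$, we have $g'<0$. From $(Vd)'=(\omega^2d^2-V^2)/(su)$ we get $(E/\omega)'=g\,(Vd)'$. Hence $I'=-g'Vd$ and
\begin{equation*}
\Bigl(\frac I{2\pm g}\Bigr)'=\mp g'\,\frac{E/\omega\pm2Vd}{(2\pm g)^2}.
\end{equation*}
Now $2|Vd|\leq E/\omega$, and $g$ has the sign of $s_*-s$. So $I/(2+|g|)$ is maximal at $s_*$, where it is at most $c^2/2$ by (\ref{Emax_eq}). Since $I\geq(1-|g|/2)E/\omega$, we conclude that
\begin{equation}
E\leq c^2\,\omega\,\frac{2+|g|}{2-|g|}\qquad\text{whenever }|g|<2.\label{E_eq}
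\end{equation}

\textbf{Step 3 (Integration).} Put $\gamma=k^2su/\Delta^2$ and $\Psi=V/q+\gamma d$. Then $\Psi(0)=0$, and $(1/q)'=k^2/\Delta^2$ gives $\Psi'=(1+\gamma')d$. The function $\gamma'=k^2/\Delta^2+2k^4s/\Delta^3$ is positive and increasing. So $\phi=1/(1+\gamma')$ is decreasing, with values in $(0,1)$, and
\begin{equation*}
|\Lambda_m(s)|=\Bigl|\phi(s)\Psi(s)-\int_0^s\phi'\,\Psi\Bigr|\leq\max_{[0,s]}|\Psi|.
\end{equation*}
Since $(\gamma q/\omega)^2=\epsilon$, the Cauchy--Schwarz inequality gives $|\Psi|\leq M$, where $M=\sqrt{E(1+\epsilon)}/q$. Thus
\begin{equation}
\max_{[0,s]}|\Lambda_m|\leq\max_{[0,s]}M.\label{M_eq}
\end{equation}
The functions $\epsilon$ and $1/q=su/\omega^2$ increase, so (\ref{flat_eq}) follows from (\ref{Emax_eq}). On $[0,s_*]$ the function $M$ itself increases and $0\leq g\leq1/(2\omega)$, so (\ref{env_eq}) follows from (\ref{E_eq}). \qed

\subsection{Proof of Proposition \protect\ref{turn_prop}}

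We keep the notation of the previous proof.

(1) We have $\epsilon(s_*)=4k^4/(L\nu^2)\leq4/49$, so $s_*<s^\dagger$. By (\ref{M_eq}) it suffices to bound $M$ on $[s_*,s^\dagger]$. Put $v=Lu/k^2>1$, so that $q=L(1-1/v)$.

If $v\geq5/4$, then $q\geq L/5$. Using (\ref{Emax_eq}) and $\omega_*\leq\sqrt L/2$, we get
\begin{equation*}
M\leq0.604\sqrt{7/12}\cdot5L^{-3/4}<2.31\,L^{-3/4}.
\end{equation*}
If $v<5/4$, we use $0\geq2\sigma=u-sLu/\Delta$, which gives $|g|\leq v\sqrt\epsilon/2<0.256$. Since $\sqrt\omega/q=\epsilon^{1/4}vk/L$, inequality (\ref{E_eq}) yields
\begin{equation*}
M\leq0.604\Bigl(\frac76\cdot\frac{2.256}{1.744}\Bigr)^{1/2}6^{-1/4}\cdot\frac54\cdot\frac kL<0.6\,\frac kL.
\end{equation*}

(2) Let $z$ be the largest zero of $p_m$. We first show that $z\leq s^\dagger$. Let $z'\in(z,1)$ maximize $|d|$ on $[z,1]$. Then $V(z')=0$, so
\begin{equation*}
|d(z')|=\int_z^{z'}\frac1{su}\Bigl(\int_s^{z'}q\,|d|\Bigr)ds\leq|d(z')|\int_z^1\frac1{su}\Bigl(\int_s^1\max\{q,0\}\Bigr)ds.
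\end{equation*}
In particular $\Delta(z)>0$. Where $\Delta>0$ we have $1/u\leq L/k^2$, so the inner integral on the right is at most $\Delta(s)^2/(2k^2)$. Therefore
\begin{equation*}
1\leq\frac L{2zk^4}\int_z^{\nu/L}\Delta^2\,ds=\frac1{6\,\epsilon(z)},
\end{equation*}
which means that $z\leq s^\dagger$.

By interlacing, $d_j>0$ on $(z,1)$. Each ratio $|p_i/p_{i-1}|$ with $i\leq m$ increases there, being a product of positive increasing factors. So $|d_m/d_j|$ increases on $(z,1)$. Hence $(\Lambda_j-\Lambda_m)'=d_j(1-d_m/d_j)$ changes sign at most once on $(z,1)$, and only from positive to negative. The minimum of $\Lambda_j-\Lambda_m$ on $[t,1]$ is thus attained at an endpoint. It is positive because $\Lambda_j(1)>\Lambda_m(1)$. \qed

\subsection{Proof of Proposition \protect\ref{lower_prop}}

The zeros $\eta_m$ decrease to $0$, and $y_m(\eta_{m-1})=y_{m-1}(\eta_{m-1})$ by (\ref{diff_eq}). It therefore suffices to prove, for $m\geq3$, that
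\begin{equation}
y_m(s)\geq y_m(\eta_{m-1})\qquad\text{for }s\in[\eta_m,\eta_{m-1}].\label{arch_eq}
\end{equation}
Indeed, induction on $m$ then gives $y_m\geq\rho$ on this interval.

Write $w=w_m$, $y=y_m$, $N=n+1$, $C=N^2-k^2+1$ and $x_\pm=\sqrt{C\pm2N}$. Comparison of coefficients gives the contiguous relations
\begin{equation*}
(N+K)w-uw'=\tfrac12x_+^2R_m,\qquad(N-K)w+uw'=-\tfrac12x_-^2R_{m-1}.
\end{equation*}
By interlacing, $R_m\geq0\geq R_{m-1}$ on $[\eta_m,\eta_{m-1}]$, and the two polynomials have no common zero. Hence $w>0$ on this interval, the function $r=uw'/w-K$ takes values in $[-N,N]$, and $r(\eta_{m-1})=-N$. The definition of $y$ and the hypergeometric equation for $w$ give
\begin{equation}
uy'=(1+r)\,y,\qquad ur'=N^2-r^2-\frac{C+2r}s.\label{ric_eq}
\end{equation}
Define
\begin{equation*}
x=\sqrt{C+2r},\qquad\psi=(x_+-x)(x-x_-)\geq0,\qquad S=y^2(1-s\psi).
\end{equation*}
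We will show that $S'<0$ wherever $S\geq0$. Since $S=y^2>0$ at $\eta_{m-1}$, this implies $y^2\geq S\geq y(\eta_{m-1})^2$ on the whole interval, which is (\ref{arch_eq}).

Put $\Sigma=x_++x_-$, $\Pi=x_+x_-$ and $\delta=C-2-\Pi$. Then $\Sigma^2=2C+2\Pi$ and $\Pi^2=(C-2)^2-4k^2$. It follows that
\begin{equation*}
\delta>0,\qquad\delta(\delta+2\Pi)=4k^2,\qquad\Sigma^2/4-\Pi=1+\delta/2.
\end{equation*}
Write $\psi_r=d\psi/dr=(\Sigma-2x)/x$. By (\ref{ric_eq}),
\begin{equation*}
\frac{uS'}{y^2}=\bigl[2(1+r)-\psi+x^2\psi_r\bigr]-s\bigl[(1+2r)\psi+(N^2-r^2)\psi_r\bigr].
\end{equation*}
Substituting $2r=x^2-C$ and $4(N^2-r^2)=\psi\,(x^2+\Sigma x+\Pi)$, we obtain
\begin{equation*}
\frac{uS'}{y^2}=-\delta+s\psi\Bigl(\frac\delta2+H\Bigr),\qquad H=\frac{(\Sigma-2x)(x^2-\Pi)}{4x}.
\end{equation*}
Where $S\geq0$ we have $0\leq s\psi\leq1$, so it remains to check that $H<\delta/2$. If $H>0$, then $\Pi<x^2<\Sigma^2/4$, and
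\begin{equation*}
H=\frac{(\Sigma^2/4-x^2)(x^2-\Pi)}{x(\Sigma+2x)}\leq\frac{(1+\delta/2)^2}{16\,\Pi}.
\end{equation*}
Finally, $\delta<2k<x_-^2<\Pi$. Hence $(1+\delta/2)^2<4k^2<3\delta\Pi$, and $H<3\delta/16$. \qed

\subsection{Proof of Proposition \protect\ref{index_prop}}

By (\ref{avg_eq}) and the hypothesis,
\begin{equation*}
\Lambda_m-W_{m-1}=\frac{n-1}{2n}(\Lambda_m-\Lambda_{m-1})\leq\frac n{2n-2}(\Lambda_m-\Lambda_{m-1})\leq\Lambda_m-W_{m-2}.
\end{equation*}
Hence $w_{m-2}\leq w_{m-1}$, which is (1) by (\ref{diff_eq}).

For (2) and (3) we locate the zeros of $R_{m-2}$ by Sturm's comparison theorem \cite[\S1.82]{Sz}, using the normal forms in \cite[\S\S4.24, 5.1]{Sz}. In both comparisons below, the Wronskian of the two solutions tends to $0$ at the origin.

\textbf{Lower bounds for the zeros.} Put $s=\sin^2(\theta/2)$. The function $Y=s^{5/4}u^{k+1/4}R_{m-2}$ satisfies $Y_{\theta\theta}+QY=0$, with
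\begin{equation*}
Q=\Bigl(n-\frac12\Bigr)^2-\frac{15}{16s}-\frac{k^2-1/16}u\leq\nu-2n-\frac{15}{4\theta^2}.
\end{equation*}
Here we used that $f(t)=\sin^{-2}t-t^{-2}$ increases on $(0,\pi/2]$, from $1/3$ to a value below $0.6$. Compare $Y$ with $\sqrt\theta\,J_2(\theta\sqrt{\nu-2n})$. The first and third positive zeros of the Bessel function $J_2$ exceed $5.135$ and $11.619$. Put $A_1=6.59$, $A_3=33.75$ and $t_i^2=A_i/(\nu-2n)$. Then the $i$th zero $z_i$ of $R_{m-2}$ has $\theta/2\geq t_i$, so
\begin{equation*}
1/z_i\leq(\nu-2n)/A_i+f(t_i),\qquad i=1,3.
\end{equation*}
Since $2n\geq8$, we get $z_1\geq6.59/\nu$, and (2) follows from (1). If $k\geq2$ and $m\geq9$, then $\nu-2n\geq106$, so $f(t_3)<0.356$ and $z_3\geq33.75/(\nu-2n+12.1)$.

\textbf{An upper bound for the second zero.} The polynomial $R_{m-2}$ is positive between $\eta_{m-2}\leq\eta_7$ and $z_3$. So (3) follows once we show that $\eta_7<s_1$. The function $Y=s^{3/2}u^{k+1/2}R_7$ satisfies $Y''+QY=0$, where now
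\begin{equation*}
Q=-\frac3{4s^2}+\frac{17K+54.5}{su}-\frac{k^2-1/4}{u^2}.
\end{equation*}
On $(0,s_1]$ we have $k/u\leq K+1$ and $54.5/s>50K$. Hence $Q>-\frac3{4s^2}+\frac{17K}s-K^2$. The equation with this smaller coefficient is solved by $s^{3/2}e^{-Ks}F(2Ks)$, where
\begin{equation*}
F(t)={}_1F_1(-7;3;t)=1-\frac{7t}3+\frac{7t^2}4-\frac{7t^3}{12}+\frac{7t^4}{72}-\frac{t^5}{120}+\frac{t^6}{2880}-\frac{t^7}{181440}.
\end{equation*}
We have $F(0)=1$, $F(2)<-0.02$ and $F(2.14)>0.001$. So this solution has two zeros in $(0,s_1)$, and therefore $R_7$ has at least two. \qed

\subsection{Proof of Lemma \protect\ref{num_lemma}}

Here $L=(k+9)(k+10)$ and $\nu=19k+90$. Thus $s_*\geq9/(2k+18)\geq s_1$, and
\begin{equation*}
\omega^2(s_1)=19.1851+56.5067/K-82.4328/K^2\geq19.18.
\end{equation*}
The number $\omega_*$ increases with $k$ to the limit $9.5$. Hence $0.6\sqrt{\omega_*}<1.85$ for all $k$, and $0.6\sqrt{\omega_*}<1.57$ for $k\leq7$.

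Put $\tau=\sqrt{(2k+2)/(2k+5)}\in(0.8,1)$. Solving the quadratic equation $R_2=0$ gives
\begin{equation*}
\xi=\frac3{k+j},\qquad j=\frac52+\frac3{2(1+\tau)}\in\Bigl[\frac{13}4,\frac{10}3\Bigr],
\end{equation*}
so that $s_1<\xi<s_2$. At the point $\xi$,
\begin{equation}
u=\frac{\tau(2\tau-1)}{2-\tau},\qquad\rho=\frac\tau{2-\tau}\,u^K\geq u^{k+3/2}.\label{rho_eq}
\end{equation}

We next reduce (4) and (5) to endpoints. The vertex $3/(2k+5)$ of the parabola $w_2$ lies to the left of $\xi$, so $w_2>0$ on $[\xi,1]$. Once $\Delta(s_2)>0$ is known, $\omega^2y_2=s\Delta u^kw_2$ is a real-rooted polynomial that is positive on $[\xi,s_2]$. It is therefore log-concave there, and (4) need only be checked at $\xi$ and $s_2$. Also $p_2\geq1$ for $s\geq2/(k+2)$, so $\Lambda_2$ increases on $[s_2,1]$, and (5) need only be checked at $s_2$.

\textbf{The range $2\leq k\leq7$.} Formulas (\ref{low_eq}) and (\ref{rho_eq}) give the following values. Together with $\epsilon=(ks)^4/\omega^6$, they prove all remaining assertions.
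\begin{equation*}
\begin{array}{l|cccccc}
k & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
\Lambda_1/(su)\text{ at }s_1 & .088 & .084 & .081 & .080 & .078 & .078\\
\rho & .0575 & .0563 & .0554 & .0547 & .0541 & .0537\\
\omega^2y_2\text{ at }\xi & 1.74 & 1.95 & 2.08 & 2.16 & 2.21 & 2.25\\
\omega^2=s\Delta\text{ at }s_2 & 17.9 & 25.4 & 32.7 & 38.0 & 42.0 & 45.2\\
\omega^2y_2\text{ at }s_2 & 1.63 & 1.90 & 2.36 & 2.65 & 2.84 & 2.98\\
1-\Lambda_2(s_2)/\Lambda_2(1) & .25 & .23 & .27 & .29 & .30 & .31
\end{array}
\end{equation*}

\textbf{The range $k\geq8$.} We use the elementary inequalities
\begin{equation*}
\frac{2s}{2-s}\leq-\log u\leq\min\Bigl\{\frac s{\sqrt u},\ s+\frac{s^2}2+\frac{s^3}{3u}\Bigr\}.
\end{equation*}

At $s_1$, put $t=1/K\leq1/9$. Then $-K\log u\leq1.07+0.63t$, so $u^K\geq0.343(1-0.63t)$. By (\ref{low_eq}),
\begin{equation*}
\frac{\Lambda_1}{su}=\frac{u^K(3.14-t)-1+t}{1.07(1+t)(1-1.07t)}\geq\frac{0.077-0.022t+0.21t^2}{1.07}>0.07.
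\end{equation*}

At $\xi$, put $J=k+j$. Then $J(J-3)\geq(k+\frac32)^2$, so $u^{k+3/2}\geq e^{-3}$, and (\ref{rho_eq}) gives $\rho\geq e^{-3}$. Moreover
\begin{equation*}
\omega^2=48-\frac{39j-99}J-\frac{9(9-j)(10-j)}{J^2}\geq48-\frac{31}J-\frac{350}{J^2}>42,
\end{equation*}
so $\omega^2y_2>42e^{-3}>2$.

At $s_2$, put $J=k+4$. Then
\begin{equation*}
\omega^2=70-\frac{205}J-\frac{750}{J^2}>47,\qquad w_2=\frac{23}3u+\frac{50}{J^2}.
\end{equation*}
In particular $\Delta>0$ and $\epsilon<5^4/47^3<0.01$. Since $J(J-5)\geq K^2$, we have $u^K\geq e^{-5}$, and so $\omega^2y_2>47\cdot\frac{23}3e^{-5}>2$. Finally, $u^{k+3/2}\leq e^{-5}$ and $(2k+3)(k+2)\leq2k(k+4)$. Hence (\ref{low_eq}) gives
\begin{equation*}
1-\frac{\Lambda_2(s_2)}{\Lambda_2(1)}\leq\frac{e^{-5}}{\sqrt u}\Bigl(1+50\,\frac{k+2}{k+4}\Bigr)\leq e^{-5}\,\frac{51k+104}{k+1}<57e^{-5}<0.4.
\end{equation*}
All five assertions are now verified. \qed

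\subsection{Proof of Theorem \protect\ref{sharp_thm}}

The index $m=1$ occurs for small $h$ by \S\ref{small_sub}. The index $m=2$ occurs at $h=2$, because $\Lambda_m(1)=(-1)^mk/L$.

Let $\mathcal{L}_m$ be the Laguerre polynomial. As $k\to\infty$, $d_m(t/2k)$ tends to $e^{-t/2}\mathcal{L}_m(t)$ locally uniformly. Hence
\begin{equation*}
k\,\lambda_{k+m}^{(k)}(x/k)\longrightarrow f_m(x)=\frac12\int_0^xe^{-t/2}\mathcal{L}_m(t)\,dt.
\end{equation*}
We have $f_0=1-e^{-x/2}$, and (\ref{avg_eq}) becomes $f_m+f_{m+1}=e^{-x/2}(\mathcal{L}_m-\mathcal{L}_{m+1})$. This gives the following values.
\begin{equation*}
\begin{array}{c|rrrrrrrr}
x & f_1 & f_2 & f_3 & f_4 & f_5 & f_6 & f_7 & f_8\\ \hline
2.2 & .065 & -.138 & -.150 & -.087 & -.015 & .040 & .068 & \mathbf{.072}\\
2.5 & .003 & -.182 & -.146 & -.051 & .031 & .075 & \mathbf{.083} & .065\\
3 & -.107 & -.227 & -.107 & .024 & .093 & \mathbf{.099} & .065 & .016\\
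3.5 & -.218 & -.238 & -.041 & .094 & \mathbf{.121} & .077 & .010 & -.045\\
4.5 & -.420 & -.173 & .113 & \mathbf{.161} & .067 & -.041 & -.094 & -.085\\
6 & -.651 & .054 & \mathbf{.245} & .054 & -.114 & -.125 & -.037 & .054
\end{array}
\end{equation*}
Each of $m=3,\dots,8$ is the strict maximum in one row. The claim follows from Theorem \ref{gap_thm}(2) and continuity in $h$. \qed

\subsection{Proof of Theorem \protect\ref{one_thm}}

Let $k=1$. By \S\ref{small_sub} and the values $\Lambda_m(1)$, we may assume $1/4\leq s<1$. We have
\begin{align*}
p_1&=1-4s,\qquad p_2=1-10s+15s^2,\qquad p_3=1-18s+63s^2-56s^3,\\
p_4&=1-28s+168s^2-336s^3+210s^4,\\
p_5&=1-40s+360s^2-1200s^3+1650s^4-792s^5,\\
p_6&=1-54s+675s^2-3300s^3+7425s^4-7722s^5+3003s^6,\\
R_1&=1-2s,\qquad R_2=1-\tfrac{14}3su,\\
R_3&=(1-2s)(1-6su),\qquad R_4=1-12su+33s^2u^2.
\end{align*}
Put $\Gamma_4=\max\{\Lambda_1,\dots,\Lambda_4\}$. We first compute $\Gamma_4$, and then show that no index $m\geq5$ attains $\Gamma$.

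\textbf{Step 1 (The first four indices).}

\begin{itemize}
\item We have $p_4-p_1=6s(35s^3-56s^2+28s-4)$. The cubic is positive at $1/4$ and at its only local minimum $2/3$. So $\Lambda_4-\Lambda_1$ increases on $[1/4,1]$. Evaluation shows that it vanishes at a point $a_1\in(0.517,0.518)$.

\item The cubic $(p_3-p_4)/s$ has signs $+,-,+,+,-$ at $0,0.25,0.5,0.7,1$. So $\Lambda_3-\Lambda_4$ increases on $[0.5,0.7]$. It vanishes at a point $a_2\in(0.588,0.589)$.

\item We have $p_2-p_3=8s(1-6s+7s^2)$. On $[0.5,1]$, the difference $\Lambda_2-\Lambda_3$ starts negative, decreases and then increases. Its only zero there is $a_3\in(0.819,0.820)$.

\item We have $p_1-p_2=3s(2-5s)$ and $\Lambda_1(0.5)>\Lambda_2(0.5)$. So $\Lambda_1>\Lambda_2$ on $(0,0.5]$.
\end{itemize}

Proposition \ref{index_prop}(1) gives $\Lambda_3<\Gamma_4$ for $s<0.5$, and $\Lambda_4<\Gamma_4$ for $s\geq0.7$. Altogether, $\Gamma_4$ equals $\Lambda_1,\Lambda_4,\Lambda_3,\Lambda_2$ on the four successive intervals cut out by $a_1,a_2,a_3$. We set $h_i=2a_i$.

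\textbf{Step 2 (Lower bounds for $\Gamma_4$).} We use the values
\begin{equation*}
\begin{array}{lll}
\Lambda_4(0.5)=0.03229, & \Lambda_4(0.589)=0.02367, & \\
\Lambda_3(0.589)=0.02375, & \Lambda_3(0.81)=0.02476, & \Lambda_3(0.82)=0.02080,\\
\Lambda_2(0.82)=0.02108, & \Lambda_2(0.824)=0.02315, & \Lambda_2(0.85)=0.03643,\\
\Lambda_5(0.824)=0.02059, & \Lambda_5(0.85)=0.02283, & \Lambda_6(0.83)=-0.00668.
\end{array}
\end{equation*}
The signs of $p_4$ at $0,0.1,0.5,0.589,1$ alternate, and so do those of $p_3$ at $0,0.1,0.5,0.81$. Hence $\Lambda_4$ has no local minimum in $(0.5,0.589)$, and $\Lambda_3$ has none in $(0.5,1)$. Also $\Lambda_1$ decreases on $[1/4,1]$ and $\Lambda_2$ increases on $[2/3,1]$. Therefore
\begin{equation*}
\begin{array}{ll}
\Gamma_4\geq1/24\text{ on }[0.25,0.5], & \Gamma_4>0.023\text{ on }[0.5,0.81]\cup[0.824,1],\\
\Gamma_4>0.0207\text{ on }[0.81,0.824],\quad & \Gamma_4>0.036\text{ on }[0.85,1].
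\end{array}
\end{equation*}
In particular, $\Gamma$ is positive and is attained.

\textbf{Step 3 (The indices $m\geq5$).} We will use $|d_m|\leq1$. This holds because $d_m$ is the Wigner function $d^n_{kk}$, an entry of a unitary matrix.

Let $m=5$. On $[0,0.5]$, inequality (\ref{flat_eq}) gives $\Lambda_5<0.027$. On $(0.5,0.78]$ we have $R_3>0$, so $\Lambda_5<\Gamma$ by Proposition \ref{index_prop}(1). The signs of $p_5$ at $0,0.1,0.25,0.5,0.78,0.85,0.86$ are $+,-,+,-,+,+,-$. So $\Lambda_5$ increases on $[0.78,0.85]$ and decreases on $[0.86,1]$. It is thus less than $0.0207$ on $[0.78,0.824]$, less than $0.023$ on $[0.824,0.85]$, and less than $0.033$ on $[0.85,1]$.

Let $m=6$. On $[0,0.81]$, inequality (\ref{flat_eq}) gives $\Lambda_6<0.0229$. On $[0.81,0.85]$ we have $\Lambda_6\leq\Lambda_6(0.83)+0.02<0.02$. On $[0.85,1)$ we have $R_4>0$, so $\Lambda_6<\Gamma$.

Let $m\geq7$, so that $L\geq72$. By (\ref{flat_eq}) and (\ref{mono_eq}), $\Lambda_m<0.019$ on $[0,0.85]$, and $s^\dagger>0.85$. At $s^\dagger$ we have $\Delta^3=6s>5.1$, so $q=L\Delta/(\Delta+1)>0.63L$. Hence (\ref{flat_eq}) gives $\Lambda_m<0.74L^{-3/4}<0.03<\Lambda_2$ on $[0.85,s^\dagger]$. Proposition \ref{turn_prop}(2) extends the inequality $\Lambda_m<\Lambda_2$ to $[0.85,1]$.

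Comparing with Step 2, we find $\Lambda_m<\Gamma$ for all $m\geq5$. So $\Gamma=\Gamma_4$. This proves the formula for $G$, and also Theorem \ref{gap_thm}(2) for $k=1$.

\textbf{Step 4 (The largest gap).} For $s\leq0.81$ the gap is at most $\Lambda_0(0.81)-0.023<0.459$, whereas at $s=0.82$ it exceeds $0.462$. It increases on $[0.81,a_3]$, where $p_3<0$, and decreases on $[a_3,1]$, where $p_2>1$. Its maximum is therefore attained only at $a_3$. \qed

\begin{thebibliography}{9}

\bibitem{BL} Q.-F. Bai and Y.-T. Li, \textit{The Erd\'elyi--Magnus--Nevai and Krasikov conjectures for Jacobi polynomials}, arXiv:2608.30304 (2026).

\bibitem{BDW} A. J. Bracken, H.-D. Doebner and J. G. Wood, \textit{Bounds on integrals of the Wigner function}, Phys. Rev. Lett. 83 (1999); arXiv:quant-ph/9905097.

\bibitem{Ca} K. Castillo, \textit{A proof of the Szeg\H{o} conjecture on Jacobi extrema}, arXiv:2608.01404 (2026).

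\bibitem{FGZ} Y. Fan, T. Gao and Z. Zhao, \textit{Representation theoretic patterns in multi-frequency class averaging for three-dimensional cryo-electron microscopy}, Inf. Inference 10 (2021); arXiv:1906.01082.

\bibitem{HaS} U. Haagerup and H. Schlichtkrull, \textit{Inequalities for Jacobi polynomials}, Ramanujan J. 33 (2014); arXiv:1201.0495.

\bibitem{HS} R. Hadani and A. Singer, \textit{Representation theoretic patterns in three-dimensional cryo-electron microscopy II -- The class averaging problem}, Found. Comput. Math. 11 (2011); arXiv:1104.1131.

\bibitem{Kr} I. Krasikov, \textit{An upper bound on Jacobi polynomials}, J. Approx. Theory 149 (2007); arXiv:math/0610111.

\bibitem{SZSH} A. Singer, Z. Zhao, Y. Shkolnisky and R. Hadani, \textit{Viewing angle classification of cryo-electron microscopy images using eigenvectors}, SIAM J. Imaging Sci. 4 (2011).

\bibitem{Sz} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, 1975.

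\end{thebibliography}

\end{document}
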